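# The infinite Viterbi path exists without convexity or dominance conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum a posteriori (Viterbi) path of a stable nonlinear state space model converges almost surely as the horizon grows. No convexity is assumed and the noise level is arbitrary. Apart from regularity, the only requirement is that the observation density distinguishes the hidden states. For smooth nondegenerate models the convergence is exponential. If states are not distinguished, the fitted signal still converges in the bulk. For finite-state pairwise Markov models with nondegenerate observations we give a necessary and sufficient condition for barriers. In particular, every Gaussian or Poisson hidden Markov model with a primitive transition matrix and distinct emission laws has a Viterbi process. A four-state example with all probabilities positive shows that nondegeneracy cannot be dropped.

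## 1. The problem and previous results

A Viterbi path $v^{[1,n]}$ maximises the posterior density of the hidden states $Y_{1:n}$ given the observations $X_{1:n}$. One new observation can change the whole path. The basic question is whether $v^{[1,n]}_t$ converges almost surely for each $t$. The limit is the *infinite Viterbi path*, or *Viterbi process*.

**Finite state spaces.** After Caliebe and Rösler [1], existence was proved for two-state hidden Markov models (HMMs) with distinct emission laws [2]. For more states, the best results are those of Lember and Koloydenko [3] and Lember and Sova [4, 5]. The latter also treat pairwise Markov models. These papers construct *barriers*: blocks of observations that force the path through one state. They need a connectivity condition and a *dominance* condition, which makes a specified cycle of states beat its competitors.

In max-plus algebra, the related memory loss property was introduced by Mairesse [6]. Merlet [7] proved it for matrix laws not supported on finitely many affine hyperplanes.

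**Continuous state spaces.** The known general theorems require a log-concave posterior. Chigansky and Ritov [8] treat dimension one, with log-concave transitions and strongly log-concave likelihoods. They point out that this typically excludes $X_t=h(Y_t)+\text{Gaussian noise}$ unless $h$ is linear. Whiteley, Jones and Domanski [9] treat $\mathbb R^d$ under "decay-convexity", which implies strong log-concavity.

The closest nonconvex results concern randomly kicked Hamilton–Jacobi equations [10, 11, 12]. They assume a quadratic interaction on a torus and i.i.d. potentials whose support contains special elements, such as the zero potential.

Our approach does not construct a favourable block of observations. We take a block that forgets as much as the model allows, and show that it must forget everything the observations can detect. From [10, 11] we borrow the idea of obtaining uniqueness and quadratic growth by differentiating the optimal value with respect to one random input.

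## 2. Results

### 2.1 General state spaces

Let $\mathcal Y$ be a metric space and let the observations lie in $\mathbb R^k$. Let $b(y)$, $a(y,y')$ and $\ell(x,y)$ be real continuous functions. They play the roles of the initial, transition and emission log-densities. We assume that $\nabla\ell$, the gradient **in $x$**, exists and is jointly continuous.

A Viterbi path on a window $I=[m,n]\subset\mathbb Z$ is a maximiser $v^I$ of

$$\Phi_I(x,y)=b(y_m)+\sum_{t=m+1}^n a(y_{t-1},y_t)+\sum_{t=m}^n\ell(x_t,y_t).$$

We make two assumptions.

**(D)** The process $(X_t)_{t\in\mathbb Z}$ is stationary and ergodic. For every $n$, the conditional law of $X_{1:n}$ given all other observations is a.s. equivalent to Lebesgue measure.

**(C)** There are continuous functions $W:\mathcal Y\to[0,\infty)$ and $w:\mathbb R^k\to[0,\infty)$, with compact sublevel sets and $E\,w(X_0)<\infty$, such that for all windows and all data, Viterbi paths exist and satisfy

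$$W(v^I_t)\le\max_{s\in I}\big(w(x_s)-|s-t|\big).$$

Condition (D) holds for every stationary ergodic HMM with positive emission densities. The data need not come from the model used for decoding. Condition (C) prevents escape to infinity, which can otherwise occur [8, Example 2.3]. It is automatic for compact $\mathcal Y$, and Lemma 9 verifies it for stable dynamics on $\mathbb R^d$.

The limits in Theorem 1 hold uniformly over the choice of Viterbi paths.

**Theorem 1.** Assume (D) and (C).

1. Almost surely, for every $t$, $\nabla\ell(X_t,v^I_t)$ converges as $I\uparrow\mathbb Z$.
2. Suppose that $y\mapsto\nabla\ell(x,y)$ is injective for almost every $x$. Then almost surely the limits
$$V_t=\lim_{I\uparrow\mathbb Z}v^I_t\quad(t\in\mathbb Z),\qquad V_t^+=\lim_{n\to\infty}v_t^{[1,n]}\quad(t\ge1)$$
exist. In particular, the infinite Viterbi path exists.
3. Suppose also that $\mathcal Y=\mathbb R^d$, that $a$ and $\ell$ are $C^2$, and that $y\mapsto\nabla\ell(x,y)$ is an immersion for almost every $x$. Then there is a nonrandom $c>0$ such that almost surely, for each $t$ and all large $n$,
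$$\sup_{I\supset[-n,n]}|v^I_t-V_t|\le e^{-cn},\qquad |v_t^{[1,n]}-V_t^+|\le e^{-cn}\quad(t\geq 1).$$

Part 1 is a one-dimensional, zero-temperature analogue of a phenomenon conjectured for planar disordered spin systems in [13].

**Corollary 2.** Consider the model

$$Y_t=F(Y_{t-1})+\zeta_t\in\mathbb R^d,\qquad X_t=h(Y_t)+\eta_t\in\mathbb R^k.$$

Here $Y_1$ and the i.i.d. sequences $\zeta,\eta$ are independent and nondegenerate Gaussian. Let $F$ and $h$ be continuous. Assume $\|F(y)\|\le\rho\|y\|+C$ for some norm and some $\rho<1$, and $|h(y)|\le Ce^{C\|y\|}$.

1. For every bounded continuous $g$, the average $\frac1n\sum_{t=1}^n g\big(X_t,Y_t,h(v_t^{[1,n]})\big)$ converges a.s. to a constant.
2. If $h$ is injective, the infinite Viterbi path exists a.s.
3. If $F$ and $h$ are $C^2$ and $h$ is an injective immersion, the convergence is a.s. exponential.

On bounded sets $F$ may be expanding, chaotic or multistable. Some identifiability is needed to determine the path itself: if $F$ is odd, $h$ is even and the Gaussian variables are centred, Viterbi paths come in pairs $\pm v$.

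Theorem 1 does not contain the convex results [8, 9]. Those allow nonstationary data, and [9] also allows discrete observations and gives explicit constants.

### 2.2 Finite state spaces

Now let $\mathcal Y$ be finite. Let $Z=(X,Y)$ be a pairwise Markov model as in [4]: a Markov chain on $\mathcal X\times\mathcal Y$ with a measurable transition density $q$ with respect to $\mu\times$ counting measure. Given $x_{s:t}$, the score of a path $\pi\in\mathcal Y^{[s,t]}$ is

$$S(\pi)=\sum_{r=s+1}^t\log q(x_r,\pi_r\mid x_{r-1},\pi_{r-1})\in[-\infty,\infty).$$

Let $M_{s,t}(i,j)$ be the maximal score of a path from $i$ to $j$. A *geodesic* is a path of finite score that is optimal for its endpoints. The block $x_{s:t}$ is

- *rectangular* if $\{(i,j):M_{s,t}(i,j)>-\infty\}$ is a nonempty product set;
- a *strong barrier* if geodesics exist and all of them pass through the same state at some fixed interior time.

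The second notion is that of [4, Proposition 2.1]. The first is what the cluster condition and condition B1 of [4] are designed to provide.

For paths $\pi,\pi'$ on $[-m,m]$ with $\pi_0\ne\pi_0'$, and for $c\in\mathbb R$, define a *tie set* as follows. With $x_{\pm m}$ held fixed, it is the set of $x_{-m+1:m-1}$ for which both scores are finite and $S(\pi)-S(\pi')=c$. Our nondegeneracy condition is:

**(N)** For some $m\ge1$, with positive probability, the conditional law of $X_{-m+1:m-1}$ given $(Z_{-m},Z_m)$ is not carried by a finite union of tie sets.

**Theorem 3.** Let $Z$ be positive Harris recurrent, and let its stationary version satisfy (N). For the stationary version, the following are equivalent.

- (a) For some $n$, $X_{1:n}$ is rectangular with positive probability.
- (b) For some $n$, $X_{1:n}$ is a strong barrier with positive probability.

If they hold, then for every initial law strong barriers occur infinitely often. With lexicographic tie-breaking, the infinite Viterbi path then exists a.s.

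**Corollary 4.** Suppose $Y$ is a Markov chain with a primitive transition matrix. The conclusions of Theorem 3 hold in both of the following cases.

1. $Z$ is an HMM with positive emission densities $f_i$, and $\mathcal X$ is not, up to a $\mu$-null set, a finite union of sets $\{f_i=cf_j\}$ with $i\neq j$. This covers pairwise distinct Gaussian laws, pairwise distinct Poisson laws, and pairwise distinct positive real-analytic densities on $\mathbb R^k$.
2. $X_t=F(Y_t)X_{t-1}+\zeta_t(Y_t)$, with independent nondegenerate noises $\zeta_t(i)\sim N(\nu(i),\Sigma(i))$. The triples $(F(i),\nu(i),\Sigma(i))$ are pairwise distinct, and $\max_i\|F(i)\|<1$ in some operator norm.

For these models, this removes the dominance conditions of [4, Corollaries 4.1 and 4.3].

The counterexamples in [3, 4] use forbidden transitions. The next result shows that (N) cannot be dropped even when none are forbidden. It also shows that the two-state theorem of [2] fails for four states.

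**Proposition 5.** There is a stationary HMM with four states, two letters, distinct emission laws, and all transition and emission probabilities positive, whose Viterbi paths are unique and almost surely do not converge.

## 3. A rigidity lemma

Let $\Gamma$ be a compact metric space. For kernels $K,K'\in C(\Gamma\times\Gamma)$, define the max-plus product

$$(KK')(p,q)=\max_{c\in\Gamma}\,[K(p,c)+K'(c,q)].$$

It is associative, commutes with adding constants, and is 1-Lipschitz in each factor for the supremum norm.

We use one classical fact [14]: *every nonempty compact Hausdorff topological semigroup $T$ contains an idempotent $e$ such that $eTe$ is a compact topological group with identity $e$.*

**Lemma 6.** Let $\mathcal K\subset C(\Gamma\times\Gamma)$ be a nonempty closed semigroup that is stable under adding constants and compact modulo constants. Then some $e\in\mathcal K$ has the following property.

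Let $O\subset\mathbb R^k$ be an open ball. Suppose that the kernels $N_x\in\mathcal K$, $x\in O$, have the form

$$N_x(p,q)=\max_{y\in\Gamma'}\,[A(p,y)+\ell(x,y)+A'(y,q)],\tag{1}$$

with $\Gamma'\subset\mathcal Y$ compact and $A,A'$ continuous. Then for all $x,x'\in O$, the difference $eN_xe-eN_{x'}e$ is constant on $\Gamma\times\Gamma$.

*Proof.* **Step 1: a group.** Apply the classical fact to $\mathcal K/\mathbb R$. A representative of the idempotent satisfies $ee=e+\text{const}$. After subtracting this constant, $ee=e$. Then $G=e\mathcal Ke$ is a group with identity $e$, and $G/\mathbb R$ is a compact group.

**Step 2: a homomorphism.** Let $dk$ be Haar probability measure on $G/\mathbb R$. Put

$$\lambda(g)=\int\big[\max(gk)-\max k\big]\,dk,\qquad g\in G,$$

where the maxima are over $\Gamma\times\Gamma$. This function is 1-Lipschitz and satisfies $\lambda(g)\ge\min g$. Invariance of $dk$ gives $\lambda(gg')=\lambda(g)+\lambda(g')$.

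By compactness, $\max g-\min g\le C$ on $G$. Hence $n\,g(c,c)\le g^n(c,c)\le n\lambda(g)+C$ for all $n$. It follows that

$$g(c,c)\le\lambda(g)\qquad(g\in G,\ c\in\Gamma).\tag{2}$$

**Step 3: a point of zero cost.** We claim that for $g\in G$ and $p,q\in\Gamma$ there is $c\in\Gamma$ with

$$e(c,c)=0,\qquad g(p,q)=e(p,c)+g(c,q).\tag{3}$$

This is the usual Aubry set argument. Since $g=e^ng$, there is an optimal chain $p,c_1,\dots,c_n,q$ for this product. For $i<j$, idempotence gives

$$g(p,q)=e(p,c_i)+e(c_i,c_j)+g(c_j,q).$$

As $n\to\infty$, we can choose $c_i$ and $c_j$ arbitrarily close. By compactness, $g(p,q)=e(p,c)+e(c,c)+g(c,q)$ for some $c$. Now $eg=g$ gives $e(c,c)\ge0$, and $ee=e$ gives $e(c,c)\le0$. This proves (3).

**Step 4: differentiation.** Write $g_x=eN_xe\in G$. Fix $x,p,q$, and take $c$ from (3) for $g_x$. Put

$$r(x')=(g_{x'}g_x^{-1})(c,c).$$

Then $r(x)=0$. By (1), $r(x')=\max_{y\in\Gamma'}[A''(y)+\ell(x',y)]$ for some continuous $A''$. If $y^*$ is a maximiser at $x'=x$, then

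$$r(x')\ge\ell(x',y^*)-\ell(x,y^*).$$

By (2),

$$\lambda(g_{x'})-\lambda(g_x)\ge r(x').$$

By (3) and the factorisation $g_{x'}=e\,(g_{x'}g_x^{-1})\,g_x$,

$$g_{x'}(p,q)\ge e(p,c)+r(x')+g_x(c,q)=g_x(p,q)+r(x').$$

The functions $x\mapsto\lambda(g_x)$ and $x\mapsto g_x(p,q)$ are locally Lipschitz. At any point where both are differentiable, these inequalities force both gradients to equal $\nabla\ell(x,y^*)$. By Rademacher's theorem their difference is constant on $O$. Therefore

$$g_x(p,q)-g_{x'}(p,q)=\lambda(g_x)-\lambda(g_{x'}),$$

which does not depend on $(p,q)$. ∎

## 4. Convergence: parts 1 and 2 of Theorem 1

The set of Viterbi paths on a window is compact and has closed graph as a function of the data. Suprema over Viterbi paths below are therefore measurable.

Let $M_I(x)$ be the maximal score on $I\ni0$ after $X_0$ is replaced by $x$. Put $\chi_I(x)=M_I(x)-M_I(0)$. This function depends only on $(X_s)_{s\ne0}$.

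The *deficit* of a path $z$ on $I$ is $\operatorname{def}_I(z)=\max_y\Phi_I(X,y)-\Phi_I(X,z)\geq 0$. Using $z$ as a competitor gives

$$\chi_I(x)-\chi_I(X_0)\ge\ell(x,z_0)-\ell(X_0,z_0)-\operatorname{def}_I(z).\tag{4}$$

By Borel–Cantelli, $\sup_s(w(X_s)-|s|)<\infty$ a.s. So by (C), when $x$ ranges over a ball, the optimal state at time 0 stays in a compact set that does not depend on $I$. On that ball, $\chi_I$ is a supremum of functions $\ell(\cdot,y)+\text{const}$ with $y$ in this compact set. Hence the $\chi_I$ are locally Lipschitz, uniformly in $I$. If $\ell$ is $C^2$, they are also locally semiconvex, uniformly in $I$.

**Proposition 7.** Almost surely, $\chi_I$ converges locally uniformly as $I\uparrow\mathbb Z$.

*Proof.* **Step 1: the semigroup.** Fix $B>\max(w(0),\min W)$ so large that

$$2\sum_{j\ge0}P\big(w(X_0)\ge B+j\big)<1.\tag{5}$$

Put $\Gamma_j=\{W\le B+j\}$ and $\Gamma=\Gamma_0$. Call a time $\tau$ *quiet* for a data sequence if $w(x_s)<B+|s-\tau|$ for all $s$. By (C),

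$$\tau\text{ quiet}\ \Longrightarrow\ v_t^I\in\Gamma_{|t-\tau|}\quad\text{for all }I\text{ and }t\in I.\tag{6}$$

Call a word $x_{1:n}$ *admissible* if $w(x_j)<B+\min(j,n-j)$ for all $j$. This is an open condition. If $\tau<\tau'$ are quiet, then $x_{\tau+1:\tau'}$ is admissible.

The kernel of an admissible word is

$$K(p,q)=\max\sum_{j=1}^n\big[a(y_{j-1},y_j)+\ell(x_j,y_j)\big],\qquad p,q\in\Gamma.$$

The maximum is over paths with $y_0=p$, $y_n=q$ and $y_j\in\Gamma_{\min(j,n-j)}$. The kernel depends continuously on the word, and

$$|K(p,q)-K(p',q)|\le\max_{y\in\Gamma_1}|a(p,y)-a(p',y)|,$$

$$|K(p,q)-K(p,q')|\le\max_{y\in\Gamma_1,\ w(x)\le B}|a(y,q)+\ell(x,q)-a(y,q')-\ell(x,q')|.$$

These bounds are preserved by products and limits. Let $\mathcal K$ be the closure of the set of finite products of such kernels, plus constants. By Arzelà–Ascoli, $\mathcal K$ is compact modulo constants. Take $e$ from Lemma 6.

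**Step 2: approximations of $e$ occur in the data.** Fix $\varepsilon>0$. There are cut points $0=\sigma_0<\dots<\sigma_l=n$ and a nonempty open set $U\subset(\mathbb R^k)^n$ with the following property. Every word in $U$ is cut into admissible words, and the product of their kernels is within $\varepsilon$ of $e$, up to a constant.

Let $E$ be the event that $X_{1:n}\in U$ and that

$$w(X_s)<B+\operatorname{dist}(s,[0,n])\quad\text{for all }s\notin[1,n].$$

The second requirement has positive probability by (5), and it does not involve $X_{1:n}$. So (D) gives $P(E)>0$. On $E$, all the cut points are quiet.

Fix a ball $O$ centred at 0. By ergodicity, almost surely translates of $E$ occur on intervals $[\tau_1,\tau_2]$ and $[\tau_3,\tau_4]$ with

$$\tau_2<-\sup_Ow,\qquad \tau_3>\sup_Ow.$$

Their cut points remain quiet when $X_0$ is replaced by any $x\in O$.

**Step 3: the boundary drops out.** Let $Q,Q'$ be the products of kernels for these two blocks. Let $N_x$ be the kernel of $X_{\tau_2+1:\tau_3}$ with $X_0$ replaced by $x\in O$. Then $N_x\in\mathcal K$, and it has the form (1).

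By (6), Viterbi paths obey all the constraints used to define these kernels. So for every $I\supset[\tau_1,\tau_4]$,

$$M_I(x)=\sup_{p,q\in\Gamma}\big[\varphi_I(p)+(QN_xQ')(p,q)+\psi_I(q)\big].$$

Here $\varphi_I$ and $\psi_I$ are the optimal contributions up to $\tau_1$ and after $\tau_4$. They do not depend on $x$.

Replacing $Q$ and $Q'$ by $e$ changes the right side by a constant independent of $x$, plus an error of at most $2\varepsilon$. By Lemma 6, $eN_xe=eN_0e+\kappa(x)$ for a scalar function $\kappa$. Thus

$$\sup_{x\in O}|\chi_I(x)-\kappa(x)|\le4\varepsilon\qquad\text{for all }I\supset[\tau_1,\tau_4].$$

Since $\kappa$ does not depend on $I$, letting $\varepsilon$ and $O$ run through countable families proves the Cauchy property. ∎

**Proof of part 1.** The limit $\chi$ is locally Lipschitz and depends only on $(X_s)_{s\ne0}$. By Rademacher's theorem and (D), it is a.s. differentiable at $X_0$.

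The states $v_0^I$ lie in a compact set. If $y$ is any limit point as $I\uparrow\mathbb Z$, then (4) gives

$$\chi(x)-\chi(X_0)\ge\ell(x,y)-\ell(X_0,y)\quad\text{for all }x.$$

Hence $\nabla\ell(X_0,y)=\nabla\chi(X_0)$. This proves the claim for $t=0$, and stationarity gives it for all $t$. ∎

**Proof of part 2.** Under injectivity the limit point $y$ is unique, so $V$ exists.

For the one-sided limit, define for $D\geq 1$

$$\varepsilon_s(D)=\sup\big|a(u_s,u_{s+1})+a(u'_s,u'_{s+1})-a(u_s,u'_{s+1})-a(u'_s,u_{s+1})\big|.$$

The supremum is over Viterbi paths $u,u'$ on any two windows containing $[s-D,s+D]$. By two-sided convergence, $\varepsilon_0(D)\to0$ a.s.

Fix $t\ge1$. Define $\chi_n^+$ in the same way as $\chi_I$, but for the window $[1,n]$ and with $X_t$ being replaced. Put $\chi^+=\limsup_n\chi_n^+$. This function does not depend on $X_t$. It is locally Lipschitz, and it is locally semiconvex when $\ell$ is $C^2$.

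Let $u,u'$ be Viterbi paths on $[1,n]$ and $[1,n']$, where $t+D<s$ and $s+D\le n\le n'$. Exchange their tails after time $s$. The deficits of the two new paths are nonnegative and sum to at most $\varepsilon_s(D)$. The new path on $[1,n']$ passes through $u_t$. Apply the analogue of (4) to it and let $n'\to\infty$. This gives

$$\chi^+(x)-\chi^+(X_t)\ge\ell(x,v_t^{[1,n]})-\ell(X_t,v_t^{[1,n]})-\varepsilon_s(D)\quad\text{for all }x.\tag{7}$$

Given $\varepsilon>0$, choose $D$ with $P(\varepsilon_0(D)<\varepsilon)>0$. By ergodicity, a.s. some $s>t+D$ has $\varepsilon_s(D)<\varepsilon$. So every limit point $y$ of $v_t^{[1,n]}$ satisfies (7) with no error term.

Almost surely $\chi^+$ is differentiable at $X_t$, and then $\nabla\ell(X_t,y)=\nabla\chi^+(X_t)$. Injectivity and compactness give convergence. ∎

## 5. The exponential rate: part 3 of Theorem 1

**Lemma 8.** Let $f$ have a second-order expansion at $x^*$, with $\nabla f(x^*)=\nabla\ell(x^*,y^*)$. Suppose $\ell$ is $C^2$ and $\nabla\ell(x^*,\cdot)$ is an immersion at $y^*$. Then there is $c>0$ with the following property. If $|y-y^*|<c$ and

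$$f(x)-f(x^*)\ge\ell(x,y)-\ell(x^*,y)-\varepsilon\quad\text{for all }x,$$

then $\varepsilon\ge c|y-y^*|^2$.

*Proof.* Put $p=\nabla\ell(x^*,y)-\nabla\ell(x^*,y^*)$. For small $\delta$, Taylor expansion at $x=x^*+\delta$ gives $\varepsilon\ge p\cdot\delta-C|\delta|^2$, uniformly for $y$ near $y^*$. Take $\delta=p/(2C)$ and use $|p|\ge c'|y-y^*|$. ∎

By Alexandrov's theorem, a locally semiconvex function has a second-order expansion almost everywhere. So by (D), Lemma 8 a.s. applies to $\chi$ at $(X_0,V_0)$ and to $\chi^+$ at $(X_t,V_t^+)$.

**Step 1: quadratic growth.** Write $s_r(y)=a(y_{r-1},y_r)+\ell(X_r,y_r)$. For a path $z$ that equals $V$ outside a finite set, put

$$\operatorname{loss}(z)=\sum_r[s_r(V)-s_r(z)].$$

Replace $v^I$ by $z$ on a fixed finite interval containing this set and 0. The deficit of the resulting path tends to $\operatorname{loss}(z)$ as $I\uparrow\mathbb Z$. So $\operatorname{loss}(z)\ge0$, and (4) holds with $\chi$ and $\operatorname{loss}(z)$ in place of $\chi_I$ and $\operatorname{def}_I(z)$.

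Lemma 8 now gives a stationary sequence $c_r\in(0,1]$ such that, for all such $z$,

$$|z_r-V_r|<c_r\ \Longrightarrow\ \operatorname{loss}(z)\ge c_r|z_r-V_r|^2.\tag{8}$$

For measurability, take $c_r$ to be the largest valid number of the form $1/j$.

**Step 2: exchanging two paths cheaply.** This is a discrete Caccioppoli estimate. Let $J=[0,N]$, and choose weights $0=\lambda_0\le\dots\le\lambda_N=1$. For a Viterbi path $u$ on a window containing $J$, put $\xi=u-V$ and

$$R_J(u)=\sum_{r=1}^N\big[s_r(V)+s_r(u)-s_r(V+\lambda\xi)-s_r(V+(1-\lambda)\xi)\big].$$

Products such as $\lambda\xi$ are taken site by site. Note that $R_J$ is unchanged when $\lambda$ is replaced by $1-\lambda$. Also put

$$\|\xi\|_J^2=\max_{r\in J}c_r|\xi_r|^2.$$

Let $H$ be the Hessian of $\sum_{r=1}^Ns_r$ at $V$. It is block tridiagonal, with off-diagonal blocks $B_r=\partial_1\partial_2a(V_{r-1},V_r)$. As $\|\xi\|_J\to0$, Taylor expansion gives

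$$R_J(u)=H[\lambda\xi,(1-\lambda)\xi]+o(\|\xi\|_J^2).$$

Comparing coefficients gives the identity

$$H[\lambda\xi,(1-\lambda)\xi]=H[\lambda(1-\lambda)\xi,\xi]+\sum_{r=1}^N(\lambda_r-\lambda_{r-1})^2\,\xi_{r-1}^\top B_r\xi_r.$$

Both $u$ and $V$ are critical with respect to the interior coordinates of $J$. Hence $(H\xi)_r=o(\|\xi\|_J)$ for $0<r<N$. Since $\lambda(1-\lambda)$ vanishes at $0$ and $N$, the first term on the right is $o(\|\xi\|_J^2)$.

Put $\gamma_r=\sqrt{c_{r-1}c_r}/(1+\|B_r\|)$, and choose $\lambda_r-\lambda_{r-1}=\gamma_r/\sum_{j=1}^N\gamma_j$. Then

$$R_J(u)\le\Big[\Big(\sum_{r=1}^N\gamma_r\Big)^{-1}+o(1)\Big]\|\xi\|_J^2.$$

The $\gamma_r$ are positive and stationary. So for some nonrandom $N$, their sum is at least 8 with positive probability. By part 2, $\xi\to0$ on $J$ as the window grows.

Consequently there is a nonrandom $D\ge1$ such that, with positive probability, $J$ is *good* in the following sense. Every Viterbi path $u$ on every window containing the $D$-neighbourhood of $J$ satisfies

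$$|\xi_r|<c_r\ \ (r\in J),\qquad R_J(u)\le\tfrac14\|\xi\|_J^2.\tag{9}$$

Define goodness for translates of $J$ by shifting the data.

**Step 3: iteration.** By the ergodic theorem there is a nonrandom $\beta>0$ such that a.s., for all large $n$, each of $[-n+D,-1]$ and $[1,n-D]$ contains $l\ge\beta n$ disjoint good intervals. Label them $J_i^-$ and $J_i^+$, $1\le i\le l$, moving outwards from 0.

Let $u$ be a Viterbi path on $I\supset[-n,n]$, and put

$$E_i=\max\big(\|\xi\|^2_{J_i^-},\|\xi\|^2_{J_i^+}\big)\le1.$$

Let $\lambda^{(i)}$ equal 1 between $J_i^-$ and $J_i^+$, and 0 beyond them. On these two intervals, interpolate using the weights of Step 2 on $J_i^-$ and one minus those weights on $J_i^+$. Set $z^{(i)}=V+\lambda^{(i)}\xi$.

All terms outside the two intervals cancel in the identity

$$\operatorname{loss}(z^{(i)})+\operatorname{def}_I(u-\lambda^{(i)}\xi)=R_{J_i^-}(u)+R_{J_i^+}(u).$$

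So (9) gives $\operatorname{loss}(z^{(i)})\le E_i/2$. Since $z^{(i)}=u$ on $J_{i-1}^\pm$, (8) gives $E_{i-1}\le E_i/2$. Hence $\operatorname{loss}(z^{(1)})\le2^{-l}$.

For large $n$ we have $|u_0-V_0|<c_0$. Another use of (8) gives

$$c_0|u_0-V_0|^2\le2^{-\beta n}.$$

With stationarity, this proves the two-sided rate.

**Step 4: the one-sided rate.** The function $a$ is locally Lipschitz. So there are nonrandom $c'>0$ and $D_0$ such that the event

$$\{\varepsilon_0(D)\le e^{-c'D}\text{ for all }D\ge D_0\}$$

has positive probability. By the ergodic theorem, a.s. for all large $n$ its translate occurs at some $s\in[n/3,n/2]$.

Use (7) with this $s$ and $D=\lfloor n/4\rfloor$, and apply Lemma 8 to $\chi^+$. We obtain $|v_t^{[1,n]}-V_t^+|^2=O(e^{-c'n/4})$. ∎

## 6. Confinement and proof of Corollary 2

**Lemma 9.** Let $\mathcal Y=\mathbb R^d$ and $\|F(y)\|\le\rho\|y\|+C$ with $\rho<1$. Suppose that

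$$C^{-1}\|y'-F(y)\|^2-C\le-a(y,y')\le C\|y'-F(y)\|^2+C,$$

$$b(y)\le C-C^{-1}\|y\|^2,\qquad \ell(x,y)-\ell(x,0)\le C(1+|x|^2+\|y\|).$$

If $E\log(1+|X_0|)<\infty$, then (C) holds.

*Proof.* Constants may change from line to line. There is $\rho'\in(0,1)$ such that, for all small $c>0$,

$$-a(y,y')\ge c(\|y'\|^2-\rho'\|y\|^2)-C.$$

Summing shows that $\Phi_I(x,y)\to-\infty$ as $y\to\infty$. So Viterbi paths exist.

Let $v$ be one, and set $v_r=0$ for $r\notin I$. Compare $v$ with the path obtained by setting its coordinates in $[p,q]\subset I$ to zero. The hypotheses give

$$c(1-\rho')\sum_{r=p}^q\|v_r\|^2\le C\big(\|v_{p-1}\|^2+\|v_{q+1}\|^2\big)+C\sum_{r=p}^q\big(1+|x_r|^2+\|v_r\|\big).$$

Young's inequality absorbs the terms $\|v_r\|$ into the left side.

Fix $t\in I$. Let $T_j$ and $U_j$ be the sums of $\|v_r\|^2$ and of $1+|x_r|^2$ over $r\in I$ with $|r-t|\le j$. We have shown that $T_j\le C(T_{j+1}-T_j)+CU_j$. Equivalently,

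$$T_j\le\theta(T_{j+1}+U_j),\qquad\theta=C/(C+1)<1.$$

The sequence $T_j$ is bounded, so iteration gives

$$1+\|v_t\|^2\le1+\sum_{j\ge0}\theta^{j+1}U_j\le C'\max_{r\in I}\theta^{|r-t|/2}(1+|x_r|^2).$$

Take logarithms. With $A=2/\log(1/\theta)$, condition (C) holds for

$$W(y)=A\log(1+\|y\|^2),\qquad w(x)=A\log\big(C'(1+|x|^2)\big).\qquad∎$$

**Proof of Corollary 2.** The chain $Y$ is Lebesgue-irreducible and Feller, and

$$E(\|Y_2\|\mid Y_1)\le\rho\|Y_1\|+C.$$

By the Foster–Lyapunov criterion [15], it is positive Harris recurrent, and its invariant law has a finite first moment. This law has a positive density. So the law of $(X_t,Y_t)_{t\ge1}$ is absolutely continuous with respect to the stationary law, and we may assume stationarity.

Then (D) holds. Lemma 9 gives (C), since $E\log(1+|h(Y_0)|)<\infty$. Also $\nabla\ell(x,y)$ is an invertible affine function of $h(y)$. Parts 2 and 3 follow from Theorem 1.

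For part 1, Theorem 1 gives $h(v_t^I)\to\hat h_t$, where $\hat h$ is a stationary function of $X$. Put

$$\delta_t(D)=\sup_{I\supset[t-D,t+D]}\big|g(X_t,Y_t,h(v_t^I))-g(X_t,Y_t,\hat h_t)\big|.$$

By the ergodic theorem, every limit point of the averages lies within $E\delta_0(D)$ of $Eg(X_0,Y_0,\hat h_0)$. Finally, $E\delta_0(D)\to0$ by bounded convergence. ∎

## 7. Finite state spaces

For a matrix $M$ with entries in $[-\infty,\infty)$, not all $-\infty$, define the max-plus projective diameter

$$\Delta(M)=\max\big[M(i,j)+M(i',j')-M(i,j')-M(i',j)\big]\in[0,\infty].$$

The maximum is over indices for which $M(i,j)$ and $M(i',j')$ are finite. Thus $\Delta(M)<\infty$ exactly when the finite entries form a product set.

For max-plus products that are not identically $-\infty$,

$$\Delta(MN)\le\min(\Delta(M),\Delta(N)).\tag{10}$$

To see this, take optimal intermediate states for $(i,j)$ and $(i',j')$. Use them as competitors for $(i,j')$ and $(i',j)$, in either order.

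**Proof of Theorem 3.** Splicing geodesics at their common point shows that (b) implies (a).

Assume (a), work with the stationary version, and take $m$ from (N). The true hidden path has finite score a.s., so all the matrices below have a finite entry. For $n>m$, put

$$L_n=M_{-n,-m},\qquad R_n=M_{m,n},\qquad M_n=M_{-n,n}.$$

**Step 1: a common limit.** Let $\delta=\inf_n\operatorname{ess\,inf}\Delta(M_{0,n})$. It is finite by (a). By ergodicity, for every $\varepsilon>0$ a block with diameter below $\delta+\varepsilon$ occurs a.s. on each half-line. So (10) gives

$$\Delta(L_n),\ \Delta(R_n),\ \Delta(M_n)\to\delta\quad\text{a.s.}\tag{11}$$

**Step 2: a gap that does not vanish.** For a path $\pi$ on $[-m,m]$, put

$$T_{ij}(\pi)=L_n(i,\pi_{-m})+S(\pi)+R_n(\pi_m,j).$$

Then $M_n(i,j)=\max_\pi T_{ij}(\pi)$. Let $g_n$ be the minimum of 1 and all the numbers $|T_{ij}(\pi)-T_{ij}(\pi')|$ for which $\pi_0\ne\pi_0'$ and both terms are finite. We claim that

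$$\inf_nEg_n>0.\tag{12}$$

For an array $c=(c_{ij\pi\pi'})$ with entries in $[-\infty,\infty]$, put

$$G_c=1\wedge\min|S(\pi)-S(\pi')-c_{ij\pi\pi'}|.$$

The minimum is over all $i,j$ and all pairs of paths of finite score with $\pi_0\neq\pi'_0$. Let $\mathcal F=\sigma(Z_t:|t|\ge m)$. Since $L_n$ and $R_n$ are $\mathcal F$-measurable, $g_n=G_c$ for an $\mathcal F$-measurable array $c$.

By the Markov property, the conditional law of $X_{-m+1:m-1}$ given $\mathcal F$ is the one in (N). The function $c\mapsto E(G_c\mid\mathcal F)$ is continuous on a compact cube. On the event in (N) it is positive everywhere, because $\{G_c=0\}$ is a finite union of tie sets. Its minimum is therefore positive with positive probability. This minimum does not depend on $n$, which proves (12).

**Step 3: the gap reduces the diameter.** Take $n$ large enough that $\Delta(L_n)$ and $\Delta(R_n)$ are finite. Consider geodesics on $[-n,n]$ from $i$ to $j$ and from $i'$ to $j'$. Let $\pi,\pi'$ be their restrictions to $[-m,m]$, and put

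$$\Xi=M_n(i,j)+M_n(i',j')-M_n(i,j')-M_n(i',j).$$

If $\pi_0=\pi_0'$, splicing gives $\Xi\le0$.

Suppose $\pi_0\ne\pi_0'$. By rectangularity of $L_n$ and $R_n$, both $\pi$ and $\pi'$ have finite $T$-values for all four pairs of endpoints. The larger of two numbers is their mean plus half their distance, so

$$M_n(i,j')\ge\tfrac12\big[T_{ij'}(\pi)+T_{ij'}(\pi')\big]+\tfrac12g_n.$$

The same bound holds for $(i',j)$. Substitute both into $\Xi$. The scores $S(\pi)$ and $S(\pi')$ cancel, and what remains is half of one four-term expression for $L_n$ and half of one for $R_n$. Hence

$$-\Delta(M_n)\le\Xi\le\tfrac12\big[\Delta(L_n)+\Delta(R_n)\big]-g_n.\tag{13}$$

Combining the two cases,

$$\Delta(M_n)\le\max\Big(0,\ \tfrac12\big[\Delta(L_n)+\Delta(R_n)\big]-g_n\Big).$$

If $\delta>0$, this and (11) force $g_n\to0$ a.s., contradicting (12). So $\delta=0$.

**Step 4: barriers.** If (b) failed, then a.s. for every $n$ two geodesics on $[-n,n]$ would differ at time 0. By (13) and (11) with $\delta=0$, we would again have $g_n\to0$ a.s. This contradiction proves (b).

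By (b), there are $\varepsilon>0$ and a set of starting points of positive invariant measure from which $X_{1:n}$ is a strong barrier with probability at least $\varepsilon$. Harris recurrence and [4, Proposition 2.2] give infinitely many strong barriers for every initial law.

Every Viterbi path restricts to a geodesic on each such block. So its initial segment, up to the forced state, is optimal among paths ending in that state. The lexicographically first such segment does not depend on the horizon. Hence the infinite Viterbi path exists. ∎

**Proof of Corollary 4.** In both cases, primitivity and positivity of the densities make every sufficiently long block rectangular. Positive Harris recurrence is immediate in case 1. In case 2 it follows from irreducibility, the Feller property and the drift function $\|x\|$ [15]. It remains to check (N).

*Case 1.* Take $m=1$. The conditional law of $X_0$ is equivalent to $\mu$. Every nonempty tie set has the form $\{f_i=cf_j\}$ with $i\ne j$. So (N) holds. For distinct analytic densities these sets are null. For distinct Poisson laws each has at most one point.

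*Case 2.* For two paths of finite score, $S(\pi)-S(\pi')$ is a polynomial in $x_{-m:m}$. Suppose it depends on an interior variable. Then for almost all endpoints $x_{\pm m}$, its level sets in the interior variables are null. It therefore suffices to show the following: for large $m$, if the polynomial depends on no interior variable, then $\pi_0=\pi_0'$.

Write $P_t=\Sigma(\pi_t)^{-1}$, $F_t=F(\pi_t)$ and $\nu_t=\nu(\pi_t)$, with primes for $\pi'$. The mixed terms give $P_tF_t=P_t'F_t'$ for $-m<t\le m$.

For $|t|<m$, the quadratic terms in $x_t$ show that $P_t+F_{t+1}^\top P_{t+1}F_{t+1}$ equals its primed version. Together these give

$$P_t-P_t'=F_{t+1}'^{\top}(P_{t+1}-P_{t+1}')F_{t+1}.$$

Long products of the matrices $F(i)$ tend to zero uniformly, while $P_t-P'_t$ takes only finitely many values. So there is $m_1$, independent of $m$ and the paths, such that $P_t=P_t'$ and $F_t=F_t'$ for $-m<t\le m-m_1$.

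For $-m<t<m-m_1$, the linear terms now give

$$P_t(\nu_t-\nu_t')=F_{t+1}^\top P_{t+1}(\nu_{t+1}-\nu_{t+1}').$$

The same argument yields $\nu_0=\nu_0'$ when $m$ is large. The two triples at time 0 coincide, so $\pi_0=\pi_0'$. ∎

**Proof of Proposition 5.** Use the alphabet $\{0,1\}$ and

$$(p_{ij})=\begin{pmatrix}.40&.40&.10&.10\\.45&.45&.05&.05\\.10&.10&.40&.40\\.05&.05&.45&.45\end{pmatrix},\qquad\big(f_i(0)\big)_{i=1}^4=(.9,\ .2,\ .1,\ .8).$$

The matrix is doubly stochastic, so the uniform law is stationary. The likelihood of a path is

$$\tfrac14\Big(\prod_{t<n}f_{y_t}(x_t)\,p_{y_ty_{t+1}}\Big)f_{y_n}(x_n).$$

Each factor in the product is at most $.36$. Equality holds exactly when

$$(y_t,x_t)\in\{(1,0),(2,1),(3,1),(4,0)\}$$

and $y_t,y_{t+1}$ both lie in $\{1,2\}$ or both lie in $\{3,4\}$. The last factor is at most $.9$, with equality exactly when $(y_n,x_n)$ is $(1,0)$ or $(3,1)$.

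Exactly one path attains all these bounds. It lies entirely in $\{1,2\}$ if $x_n=0$, and entirely in $\{3,4\}$ if $x_n=1$. Almost surely both letters occur infinitely often, so no coordinate of the Viterbi path converges. ∎
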